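\documentclass{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\AA{{\bf A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Lt}{\operatorname{Lt}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\begin{document}

\title{Dimensions of Betti strata for ideals of $k[x_1,\dots,x_n]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the dimension of families of ideals of colength $d$ in $n\geq 3$ variables in terms of their Betti numbers. In characteristic $0$, the ideals of Cohen-Macaulay type at most $t$ depend on at most $((1+t^{1/(n-1)})^{n-1}-t)d$ parameters, and this is asymptotically exact whenever $t=o(d^{1-1/n})$. A similar formula holds for Quot schemes. We deduce that the tangent space to the Hilbert scheme at an ideal with $\mu$ generators has dimension $O(d\mu^{(n-2)/(n-1)})$. For $\mu\leq d^{1-1/n}$ this is the exact order of the dimension of the family of ideals with at most $\mu$ generators.
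\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $0$, $R$ is the polynomial ring $k[x_1,\dots,x_n]$ and $\mm=(x_1,\dots,x_n)$. The ideals of $R$ of colength $d$ are the points of the Hilbert scheme $\Hilb^d(\AA^n)$. For such an ideal $I$, let $\mu(I)$ be the least number of elements that suffice to generate $I$ locally at every point. For a module $M$ of finite length, let $\type(M)$ be the largest dimension of the socle of a localization of $M$. When $I$ is $\mm$-primary, $\mu(I)$ and $\type(R/I)$ are the first and the last Betti number of $I_\mm$. We study the dimension of the open subsets
$$H(d,\mu,t)=\{I\in \Hilb^d(\AA^n) : \mu(I)\leq \mu \mbox{ and } \type(R/I)\leq t\}.$$

The case $n=2$ is well understood. Conca and Valla \cite{CV} parametrize the Gr\"obner cells of $k[x,y]$ by canonical Hilbert-Burch matrices. From them they read off the Betti strata of graded ideals and the dimension formulas of \cite{ES,I2}. In particular the $\mm$-primary ideals of colength $d$ depend on $d-1$ parameters, see also \cite{Br}. Moreover every tangent space to $\Hilb^d(\AA^2)$ has dimension $2d$, whatever the Betti numbers are \cite{F}.

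For $n\geq 3$ the Gr\"obner cells can be reducible \cite[Section 2]{CV}, and the size of a family does depend on the Betti numbers. Complete intersections depend on $nd$ parameters, while Brian\c con and Iarrobino \cite{BI} proved that $\dim \Hilb^d(\AA^n)$ has order $d^{2-2/n}$. Between these extremes, Iarrobino's compressed algebras \cite{I3} give large families of every type. They are the main known source of large loci in the Hilbert scheme, see the survey \cite{J}. Less is known about upper bounds. Families of type $1$ with given Hilbert function are studied in \cite{IK,BJMR}, and tangent spaces for $n=3$ are bounded in \cite{RS,ReS}. But the general bounds involving Betti numbers that we know of are linear in them, like the obvious $\dim_k\Hom(I,R/I)\leq d\mu(I)$.

We show that Iarrobino's families are asymptotically the largest ones of their type. Precisely, the ideals of colength $d$ and type at most $t$ form a family of dimension at most
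\begin{equation}\label{intro1}
\big((1+t^{1/(n-1)})^{n-1}-t\big)\,d,
\end{equation}
and the ratio of the dimension to this bound tends to $1$ if $t=o(d^{1-1/n})$, see \ref{main}. The type never exceeds $nd^{1-1/n}$, so only the types of maximal order are left out. For $n=3$ the bound reads $(1+2\sqrt t)d$. We prove the result for Quot schemes of any rank.

In Section \ref{betti} we deduce that every ideal $I$ of colength $d$ satisfies
\begin{equation}\label{intro2}
\dim_k \Hom(I,R/I)\leq 2^{n+3}\,n!\; d\;\min\{\mu(I),\type(R/I)\}^{(n-2)/(n-1)},
\end{equation}
see \ref{tangent}. The exponent is optimal. As a consequence we determine $\dim H(d,\mu,t)$ for all $d,\mu,t$ up to a factor depending only on $n$, see \ref{strata}. The order $d^{2-2/n}$ found in \cite{BI} is the case where $\mu$ and $t$ are unrestricted. For the number of generators we do not obtain the exact asymptotic constant.

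The idea of the proof is to pass to inverse systems and to work at a point of the family where the Jordan type of $x_n$ is locally constant. There the tangent space can be estimated one hyperplane slice at a time. On each slice we use a Minkowski inequality in $n-1$ variables, and this accounts for the exponents in \eqref{intro1}.

\section{Modules as bilinear forms}
\label{forms}

We write $\ell(M)=\dim_k M$ and $M^\vee=\Hom_k(M,k)$. For a submodule $K$ of a free module $F$ we set $\col K=\ell(F/K)$. Fix positive integers $d,r,t$ and put
$$F=R^r,\qquad F'=R^t,\qquad G=F\otimes_R F'.$$
In the Quot scheme of $F$ consider the locally closed subsets
$$Q(d,r,t)=\{K\subset F : \col K=d \mbox{ and } \type(F/K)\leq t\},$$
$$P(d,r,t)=\{K\in Q(d,r,t) : F/K \mbox{ is supported at } \mm\}.$$

We describe $P(d,r,t)$ by Macaulay's inverse systems, written symmetrically. Let $\lambda:G\to k$ be a linear functional that vanishes on $\mm^NG$ for some $N$. We regard it as the bilinear form $(f,g)\mapsto\lambda(f\otimes g)$ on $F\times F'$. Its left kernel $K_\lambda\subset F$ and its right kernel $K'_\lambda\subset F'$ are submodules. The form identifies $F'/K'_\lambda$ with $(F/K_\lambda)^\vee$, and both modules have length $\rank\lambda$. A form of rank $d$ vanishes on $\mm^dG$. Hence the forms of rank $d$ make up a locally closed subset
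$$W(d,r,t)\subset (G/\mm^dG)^\vee,$$
to which we give the reduced structure.

\begin{lemma}\label{fibre}
We have $\dim W(d,r,t)=\dim P(d,r,t)+td$.
\end{lemma}

\begin{proof}
The rank is constant on $W(d,r,t)$, so $\lambda\mapsto K_\lambda$ is a morphism to the Quot scheme. Let $M=F/K$ have length $d$ and support $\mm$. The forms with left kernel $K$ correspond to the surjections $F'\to M^\vee$. These exist if and only if $\type(M)\leq t$, and then they fill an open subset of the $td$-dimensional space $(M^\vee)^t$.
\end{proof}

The following construction, for $r=1$, is that of compressed algebras \cite{I3}.

\begin{example}\label{compressed}
Set $L(a)=\col\mm^a=a(a+1)\cdots(a+n-1)/n!$ and let $a,b\geq 1$. The forms vanishing on $\mm^{a+b}G$ are a vector space of dimension $rtL(a+b)$. They all vanish on $\mm^aF\times\mm^bF'$, so the rank $d'$ of a general one satisfies
$$d'\leq rL(a)+tL(b).$$
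By \ref{fibre} we get
\begin{equation}\label{lower}
\dim P(d',r,t)\geq rtL(a+b)-td'\geq rt\big(L(a+b)-L(a)\big)-t^2L(b).
\end{equation}
By adding $d-d'$ fixed reduced points away from the origin, we see that the same lower bound holds for $\dim Q(d,r,t)$ whenever $d\geq rL(a)+tL(b)$.
\end{example}

\section{Modules of given type}
\label{typesec}

In this section $n\geq 2$ and
$$\rho=r^{1/(n-1)},\qquad \tau=t^{1/(n-1)},\qquad c=c(r,t)=(\rho+\tau)^{n-1}-t.$$
The main result is Theorem \ref{realmain}. We state first its consequence for $Q(d,r,t)$.

\begin{corollary}\label{main}
Let $n\geq 3$. For all $d,r,t$ we have
$$(1-\varepsilon)\,cd\leq \dim Q(d,r,t)\leq cd,\qquad\mbox{where}\qquad
\varepsilon=2n^2\left(\frac{rt(\rho+\tau)}{n!\,d}\right)^{1/n}.$$
In particular $\dim Q(d,1,t)$ is asymptotic to \eqref{intro1} if $n$ is fixed and $t=o(d^{1-1/n})$.
\end{corollary}

The lower bound is Iarrobino's parameter count. The upper bound comes from the following local statement.

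\begin{theorem}\label{realmain}
For all $d,r,t$ we have $\dim P(d,r,t)\leq c\,(d-1)+r-1$.
\end{theorem}

Here is what these statements say in two and three variables.

\begin{example}
For $n=2$ we have $c=r$, independently of $t$, and the bound in \ref{realmain} is $rd-1$. This is the exact dimension of the punctual Quot scheme of the plane \cite{EL}. For $r=1$ it is the dimension of the largest of the cells $V_2(E)$ of \cite{CV}.

For $n=3$ we have $c=r+2\sqrt{rt}$. Take $r=1$, $t=2$ and apply \ref{compressed} with $a=17$, $b=12$. Since $L(17)=969$, $L(12)=364$ and $L(29)=4495$, we obtain
$$5596\leq \dim Q(1697,1,2)\leq 6496,$$
the upper bound being that of \ref{main}. The radical ideals of colength $1697$ depend on only $5091$ parameters.
\end{example}

We need some notation. For submodules $K\subset F$ and $K'\subset F'$, let $KK'$ be the image of $K\otimes K'$ in $G$. It is spanned over $k$ by the elements $f\otimes g$ with $f\in K$ and $g\in K'$.

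Put $z=x_n$. For a submodule $K$ of finite colength in a free module $F$, let $K_{[j]}$ be the image of $K:z^j$ in $F/zF$. We call it the $j$-th slice of $K$. It is a submodule of a free module over $k[x_1,\dots,x_{n-1}]$. With $M=F/K$ we have
\begin{equation}\label{slices}
\col K_{[j]}=\ell(z^jM/z^{j+1}M)\qquad\mbox{and}\qquad \col K=\sum_{j\geq 0}\col K_{[j]}.
\end{equation}

We divide the proof of \ref{realmain} into three steps:
\begin{itemize}
\item[(Step 1)] We bound the colength of a product $KK'$.
\item[(Step 2)] We show that the tangent vectors at a general point of a component of $W(d,r,t)$ vanish on a submodule $B\subset G$ whose slices contain such products.
\item[(Step 3)] We estimate $\col B$.
\end{itemize}

Step 1 is the next lemma, a version for colengths of Teissier's Minkowski inequality for multiplicities \cite{T}. Initial ideals are used in the same way by Kaveh and Khovanskii \cite{KK}, and the case of monomial ideals is an instance of the complemented Brunn-Minkowski inequality of Milman and Rotem \cite{MR}. We include a proof.

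\begin{lemma}\label{mink}
Let $S=k[x_1,\dots,x_m]$ with $m\geq 1$, and let $K\subset S^r$ and $K'\subset S^t$ have finite colength. Then
$$\col KK'\leq \big((t\col K)^{1/m}+(r\col K')^{1/m}\big)^m.$$
\end{lemma}

\begin{proof}
Fix $0<\theta<1$. We claim that ideals $J,J'$ of finite colength satisfy
\begin{equation}\label{theta}
\col JJ'\leq \theta^{1-m}\col J+(1-\theta)^{1-m}\col J'.
\end{equation}
Taking leading terms for a term order preserves colengths, and $\Lt(J)\Lt(J')\subset\Lt(JJ')$. So we may assume that $J$ and $J'$ are monomial. For $w\in{\bf R}_{\geq 0}^{m-1}$ put
$$h_J(w)=\min\{j : x_1^{\lfloor w_1\rfloor}\cdots x_{m-1}^{\lfloor w_{m-1}\rfloor}x_m^j\in J\}.$$
The integral of $h_J$ is $\col J$. Since $\lfloor\theta w_i\rfloor+\lfloor(1-\theta)w_i\rfloor\leq\lfloor w_i\rfloor$ for every $i$, we have
$$h_{JJ'}(w)\leq h_J(\theta w)+h_{J'}((1-\theta)w).$$
Integrating gives \eqref{theta}.

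Now let $J_i$ be the ideal of the $i$-th coordinates of those elements of $K$ whose earlier coordinates vanish. Then $\col K=\sum_i\col J_i$. Define $J'_j$ from $K'$ in the same way, and $J_{ij}$ from $KK'$, ordering the pairs $(i,j)$ lexicographically. Then $J_iJ'_j\subset J_{ij}$, and \eqref{theta} yields
$$\col KK'\leq\sum_{i,j}\col J_iJ'_j\leq\theta^{1-m}\,t\col K+(1-\theta)^{1-m}\,r\col K'.$$
To conclude, note that for $p,q\geq 0$ the infimum of $\theta^{1-m}p+(1-\theta)^{1-m}q$ over $0<\theta<1$ is $(p^{1/m}+q^{1/m})^m$.
\end{proof}

\begin{proof}[Proof of Step 2]
Let $X$ be an irreducible component of $W(d,r,t)$. For a form $\lambda$ and $y\in R$, define the form $y\lambda$ by $(y\lambda)(w)=\lambda(yw)$. By semicontinuity we can choose $\lambda\in X$ at which all the ranks
$$e_j=\rank z^j\lambda,\qquad j\geq 0,$$
take their maximal values on $X$. Put $K=K_\lambda$ and $K'=K'_\lambda$.

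Let $s$ be the largest integer such that some $\lambda'\in X$ is non-zero on $\mm^sG$. In characteristic $0$ the $s$-th powers of linear forms span $\mm^s/\mm^{s+1}$. Hence $y^s\lambda'\neq 0$ for some non-zero linear form $y$. The connected group $\operatorname{GL}_n$ acts on $W(d,r,t)$ and so preserves $X$. Thus we may take $y=z$, and we get
\begin{equation}\label{last}
e_s\geq 1\qquad\mbox{and}\qquad e_{s+1}=0.
\end{equation}

Define
$$B=\mm^{s+1}G+\sum_{j=0}^s z^j\,(K:z^j)(K':z^j).$$
Let $\xi$ be a Zariski tangent vector to $X$ at $\lambda$, viewed as a functional on $G$. We claim that $\xi$ vanishes on $B$. It vanishes on $\mm^{s+1}G$ because every point of $X$ does.

Next, the minors of size $e_j+1$ of $z^j\lambda'$ vanish for every $\lambda'\in X$. Since $X$ is reduced, their differentials at $\lambda$ vanish on $\xi$. Choose bases in which $z^j\lambda$ has the block form
$\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$,
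with an identity block of size $e_j$. For the minors containing that block, the differentials evaluated on $\xi$ are the entries of the lower right block of $z^j\xi$. So $z^j\xi$ vanishes on the product of the left and the right kernel of $z^j\lambda$. These kernels are $K:z^j$ and $K':z^j$, and the claim follows. Therefore
\begin{equation}\label{step2}
\dim X\leq \col B.
\end{equation}
By construction $K_{[j]}K'_{[j]}\subset B_{[j]}$ for $j\leq s$, while $\col B_{[j]}=0$ for $j>s$.
\end{proof}

For $r=t=1$ the term $j=0$ of $B$ is the square of the apolar ideal, whose role in tangent space computations is well known \cite[Chapter 3]{IK}. The terms with $j>0$ are the ones that allow us to drop a variable.

\begin{proof}[Proof of Step 3]
Both $K:z^j$ and $K':z^j$ have colength $e_j$. By \eqref{slices}, both $K_{[j]}$ and $K'_{[j]}$ then have colength $l_j=e_j-e_{j+1}$, and $l_0+\dots+l_s=d$. Put $\Lambda=(\rho+\tau)^{n-1}=c+t$ and note that $\Lambda\geq r+t$. Lemma \ref{mink} with $m=n-1$ gives
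$$\col B_{[j]}\leq \Lambda l_j\qquad\mbox{for } j=0,\dots,s.$$

For $j=s$ we can do better. Write $l=l_s$, so that $l\geq 1$ by \eqref{last}. The module $K:z^s$ contains $\mm F$, and its image in $F/\mm F$ has dimension $r-l$. Likewise the image of $K':z^s$ in $F'/\mm F'$ has dimension $t-l$. Since $B:z^s$ contains $\mm G$, we find
$$\col B_{[s]}\leq rt-(r-l)(t-l)=\Lambda l-l(\Lambda-r-t+l)\leq \Lambda l-(c-r+1).$$
Adding up the slices and using \eqref{step2}, we obtain
\begin{equation}\label{boundW}
\dim W(d,r,t)\leq \Lambda d-(c-r+1).
\end{equation}
Now \ref{realmain} follows from \ref{fibre}.
\end{proof}

\begin{proof}[Proof of \ref{main}]
The points of $Q(d,r,t)$ with local lengths $d_1,\dots,d_p$ are the image of an open subset of $\prod_i(\AA^n\times P(d_i,r,t))$. Since $\rho,\tau\geq 1$ and $n\geq 3$, the binomial formula gives $c\geq r+2^{n-1}-2\geq r+n-1$. Hence $n+\dim P(d_i,r,t)\leq cd_i$ by \ref{realmain}. This proves the upper bound.

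For the lower bound define $v>0$ by $rt(\rho+\tau)v^n=n!\,d$, so that $\varepsilon=2n^2/v$. If $v\leq n$ there is nothing to prove. Otherwise put $u=v-n$, $a=\lceil\tau u\rceil$ and $b=\lceil\rho u\rceil$. Then
$$n!\,L(a)\leq(\tau u+n)^n\leq t\tau v^n,\qquad n!\,L(b)\leq(\rho u+n)^n\leq r\rho v^n.$$
Thus $rL(a)+tL(b)\leq d$ and \ref{compressed} applies. The polynomial $n!\,L$ is monic with non-negative coefficients, so
$$n!\big(L(a+b)-L(a)\big)\geq(a+b)^n-a^n\geq\big((\rho+\tau)^n-\tau^n\big)u^n=\big((\rho+\tau)c+t\rho\big)u^n.$$
Also $t\rho\leq(\rho+\tau)c$, because $c\geq\rho\tau^{n-2}$. Therefore \eqref{lower} gives
$$n!\dim Q(d,r,t)\geq rt\big((\rho+\tau)cu^n-t\rho(v^n-u^n)\big)\geq rt(\rho+\tau)c\,(2u^n-v^n).$$
Finally $u^n\geq v^n(1-n^2/v)$, so the right-hand side is at least $n!(1-\varepsilon)cd$.
\end{proof}

A component of $\Hilb^d(\AA^n)$ is called elementary if it parametrizes schemes supported at one point. The constants $c(1,t)$ are limits of invariants of such components.

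\begin{corollary}
Let $n\geq 3$ and $t\geq 1$ with $(n,t)\neq(3,1)$. There are elementary components $Z_i\subset\Hilb^{d_i}(\AA^n)$, with general point of type exactly $t$, such that $d_i\to\infty$ and $\dim Z_i/d_i\to c(1,t)$.
\end{corollary}

\begin{proof}
Near a general point, a component of the Hilbert scheme is \'etale locally a product of elementary ones, one for each point of the support \cite[Lemma 1]{I1}. Apply this to a component of maximal dimension of the open set $Q(d,1,t)$. By \ref{main}, some factor $Z\subset\Hilb^{d'}(\AA^n)$ has $\dim Z\geq(1-\varepsilon)cd'$, and its general point has type at most $t$. By \ref{realmain}, $\dim Z\leq cd'-(c-n)$. Since $c>n$, we get $d'\geq (c-n)/(c\varepsilon)$, which tends to infinity with $d$. As $c(1,t)$ is strictly increasing in $t$, the upper bound in \ref{main} shows that for large $d$ the general type of $Z$ cannot be smaller than $t$.
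\end{proof}

\section{Betti strata of $\Hilb^d(\AA^n)$}
\label{betti}

Let $n\geq 3$ and $\gamma=(n-2)/(n-1)$. So far we have dealt with reduced families. We now bound the tangent space to the Hilbert scheme at an arbitrary point $I$. Its dimension is
$$T(I)=\ell(\Hom(I,R/I))=\ell(I\otimes\omega_I),\qquad\mbox{where }\omega_I=(R/I)^\vee.$$
We first apply \ref{realmain} to a linear family, and find that a few elements generate most of $\omega_I$.

\begin{lemma}\label{few}
Let $I$ be an $\mm$-primary ideal of colength $d$. For $i\geq 1$ let $d_i$ be the largest length of a submodule of $\omega_I$ generated by $i$ elements. Then
$$d-d_i\leq(n-1)\,i^{-1/(n-1)}\,d.$$
\end{lemma}

\begin{proof}
An $i$-tuple of elements of $\omega_I$ is a functional on $R\otimes R^i$. Its rank is the length of the submodule that it generates. These functionals form a vector space of dimension $id$, and a general one has rank $d_i$. By \eqref{boundW},
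$$id\leq\dim W(d_i,1,i)\leq(1+i^{1/(n-1)})^{n-1}d_i.$$
Hence $d_i/d\geq(1+i^{-1/(n-1)})^{-(n-1)}\geq 1-(n-1)i^{-1/(n-1)}$.
\end{proof}

To pass from the type to the number of generators we use a link, together with Lech's inequality \cite[Theorem 3]{L}. The latter says that an ideal $I$ of finite colength in an $n$-dimensional regular local ring has multiplicity $e(I)\leq n!\col I$.

\begin{theorem}\label{tangent}
Every ideal $I\subset R$ of colength $d$ satisfies:
\begin{itemize}
\item[(1)] $T(I)\leq 2^{n+3}\,d\,\type(R/I)^\gamma$,
\item[(2)] $T(I)\leq 2^{n+3}\,n!\,d\,\mu(I)^\gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
Both $T(I)$ and $d$ are sums of local contributions, so we may assume that $I$ is $\mm$-primary.

(1) Let $t=\type(R/I)$ and choose general elements $w_1,\dots,w_t$ of $\omega_I$. The submodule $N_i=Rw_1+\dots+Rw_i$ has length $d_i$, and $N_t=\omega_I$. Put $N_0=0$, $d_0=0$ and write $N_i/N_{i-1}\cong R/J_i$. This module has length $b_i=d_i-d_{i-1}$. Since $N_{i+1}/N_i$ is a quotient of $(N_{i-1}+Rw_{i+1})/N_{i-1}$, the maximality of $d_i$ gives $b_{i+1}\leq b_i$.

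Let $i\geq 2$ and $h=\lfloor i/2\rfloor$. Then $h\geq i/3$ and $i-h\geq i/2$, so \ref{few} gives
$$b_i\leq\frac{d-d_h}{i-h}\leq\frac{2(n-1)}{i}\Big(\frac3i\Big)^{1/(n-1)}d\leq 3^n\,i^{-n/(n-1)}\,d.$$
The final inequality $b_i\leq 3^ni^{-n/(n-1)}d$ holds for $i=1$ as well. Thus $y_i=(b_i/d)^{1/n}$ satisfies $y_i\leq 3i^{-1/(n-1)}$, and also $y_i\leq 1$. By \ref{mink}, now with $m=n$,
$$\ell(I\otimes R/J_i)=\col IJ_i-d\leq d\big((1+y_i)^n-1\big)\leq(2^n-1)\,d\,y_i.$$
The tensor product is right exact, and $\sum_{i=1}^t i^{-1/(n-1)}\leq t^\gamma/\gamma\leq 2t^\gamma$. Hence
$$T(I)\leq\sum_{i=1}^t\ell(I\otimes R/J_i)\leq 6(2^n-1)\,d\,t^\gamma.$$

(2) We work in $R_\mm$. As $k$ is infinite, $I$ has a reduction $C\subset I$ generated by a regular sequence of length $n$. Then $\col C=e(I)\leq n!\,d$. If $C=I$ then $T(I)=nd$ and we are done. Otherwise put $J=C:I$. Duality over the Artinian Gorenstein ring $R_\mm/C$ gives
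$$I/C\cong\omega_J,\qquad J/C\cong\omega_I,\qquad \col J=\col C-d\leq(n!-1)d.$$
In particular $\omega_J$ is generated by $\mu(I)$ elements, that is, $\type(R_\mm/J)\leq\mu(I)$. Consider the exact sequence
$$C\otimes\omega_I\to I\otimes\omega_I\to (I/C)\otimes\omega_I\to 0.$$
The first module has length at most $nd$. The last one is isomorphic to $\omega_J\otimes (J/C)$, a quotient of $\omega_J\otimes J$. So $T(I)\leq nd+T(J)$, and (1) applied to $J$ gives
$$T(I)\leq nd+2^{n+3}(n!-1)\,d\,\mu(I)^\gamma\leq 2^{n+3}\,n!\,d\,\mu(I)^\gamma.$$
This proves (2).
\end{proof}

\begin{remark}
The characteristic entered only through \eqref{last}. Without \eqref{last}, Steps 2 and 3 still give $\dim W(d,r,t)\leq\Lambda d$, and this is all that \ref{few} needs. So \ref{tangent} holds in every characteristic.
\end{remark}

We can now determine the order of magnitude of all the sets $H(d,\mu,t)$.

\begin{corollary}\label{strata}
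There are constants $0<\alpha_n<\beta_n$, depending only on $n$, with the following property. For all $d\geq 1$, $\mu\geq n$ and $t\geq 1$, setting $u=\min\{\mu,\,t,\,d^{1-1/n}\}$, we have
$$\alpha_n\,d\,u^\gamma\leq\dim H(d,\mu,t)\leq\max\{T(I) : I\in H(d,\mu,t)\}\leq\beta_n\,d\,u^\gamma.$$
\end{corollary}

\begin{proof}
Let $I$ be $\mm$-primary of colength $d$ and type $t_0$. Then $I:\mm$ has colength $d-t_0$ and $\mm(I:\mm)\subset I$. By \ref{mink} we get $d^{1/n}\leq 1+(d-t_0)^{1/n}$, and therefore $t_0\leq nd^{1-1/n}$. The same bound on the type follows for every ideal of colength $d$. Together with \ref{tangent}, this proves the upper bound.

For the lower bound put $\sigma=u^{1/(n-1)}$, so that $\sigma^n\leq d$ and $u^\gamma=\sigma^{n-2}$. If $\sigma<6$ it is enough to note that $H(d,\mu,t)$ contains the radical ideals, which depend on $nd$ parameters.

If $\sigma\geq 6$ put $a=\lfloor\sigma/6\rfloor\geq\sigma/12$ and $N=\dim_kR_a\geq a^{n-1}/(n-1)!$. As in \cite{BI}, consider the ideals $(U)+\mm^{a+1}$ with $U\subset R_a$ a subspace of dimension $\lfloor N/2\rfloor$. They form a Grassmannian of dimension at least $N^2/5$, and their colength is at most $(a+1)^n\leq\sigma^n$. Their generators lie in degrees $a,a+1$ and their socles in degrees $a-1,a$. So the number of generators and the type are both at most
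$$2\dim_kR_{a+1}\leq 2(a+2)^{n-1}\leq 2(\sigma/2)^{n-1}\leq u.$$
Place independent members of this family at $\lfloor d/\sigma^n\rfloor\geq d/(2\sigma^n)$ distinct points, and add reduced points to reach colength $d$. We obtain a subset of $H(d,\mu,t)$ of dimension at least $dN^2/(10\sigma^n)$. This is at least $d\sigma^{n-2}$ times a positive constant depending only on $n$.
\end{proof}

The families just used are not supported at one point. Our last example shows that, with $\mu$ fixed, $\mm$-primary ideals of arbitrarily large colength reach the same order.

\begin{example}
Fix $\mu\geq n$ and put $\sigma=\mu^{1/(n-1)}$. Given $a\geq 1$ choose $N>a^n$, and let $f_1,\dots,f_\mu$ be general polynomials with terms of degrees $a,\dots,N-1$. By semicontinuity, the ideal $I=(f_1,\dots,f_\mu)+\mm^N$ has colength $d\leq a^n$. By Nakayama's lemma it is generated locally by the $f_i$, so $\mu(I)\leq\mu$.

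The tuples that give the same $I$ lie in $(I/\mm^N)^\mu$. Hence these ideals form a family $Y_a$ with $\dim Y_a\geq\mu(d-L(a))$. Reducing modulo $\mm^{a+b}$ shows that $d\geq L(a+b)-\mu L(b)$ for every $b$. For $b=\lfloor a/(\sigma-1)\rfloor$ the right-hand side is asymptotic to $(\sigma/(\sigma-1))^{n-1}L(a)$. Therefore
$$\liminf_{a\to\infty}\frac{\dim Y_a}{d}\geq\sigma^{n-1}-(\sigma-1)^{n-1}.$$
For large $\mu$ this is asymptotic to $(n-1)\mu^\gamma$, and for $n=3$ it equals $2\sqrt\mu-1$. We do not know whether, for large $\mu$, these families are asymptotically the largest ones with $\mu$ generators.
\end{example}

\end{document}
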